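\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nn}{\mathbf n}
\newcommand{\db}{\bar\partial}
\begin{document}

\begin{center}
{\LARGE Conformal transformations and Bloch varieties of immersed surfaces of arbitrary genus.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the law by which the Bloch variety of a closed surface in $\R^n$ changes under conformal transformations, for any positive genus, any codimension and any rank of the multipliers. For tori it gives the Grinevich--Schmidt invariance theorem in every $\R^n$.

For every immersion of a surface of genus $g\ge2$ into $\R^3$ the invariance fails, contrary to an assertion in the literature. For $g\ge3$, and for analytic surfaces of genus 2, the Bloch variety determines the Dirac potential up to sign and the hyperelliptic involution. The Bloch varieties of the conformal images then form a complete conformal invariant of immersions of a given Riemann surface.
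\end{abstract}

\section{Introduction}

The Willmore functional
\[
T=\int_M H^2\,dS
\]
of a closed surface in $\R^3$ is unchanged by conformal transformations of the ambient space. For tori this is part of a stronger fact. The Weierstrass representation attaches a Dirac operator to the surface. The multipliers of its zero-energy Bloch functions form a complex curve $\Gamma$, the Bloch variety, whose expansion at infinity contains $T$ and the higher Modified Novikov--Veselov integrals. I.~A.~Taimanov conjectured, and P.~G.~Grinevich and M.~U.~Schmidt proved in \cite{GS}, that $\Gamma$ is conformally invariant. Tori in $\R^4$ were treated by P.~G.~Grinevich and I.~A.~Taimanov \cite{GT} and by C.~Bohle, K.~Leschke, F.~Pedit and U.~Pinkall \cite{BLPP}.

The case of genus $g\ge2$ was posed as a problem in \cite{GS}. The corresponding analytic set $\Gamma\subset(\C\setminus0)^{2g}$ was constructed by I.~A.~Taimanov in \cite{T24}. Theorem~5 of that paper asserts that the multipliers are conformally invariant in every genus, on the ground that the arguments for tori extend. It is also suggested there that $\Gamma$ should contain the Willmore functional.

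In this paper we confirm the suggestion, disprove the assertion, and find what replaces it.
\begin{enumerate}
\item Let $M$ be immersed into $\R^n$, and let $\rho$ be a finite-dimensional representation of $\pi_1(M)$. The centres of those inversions after which $\rho$ is a multiplier are the zeros of a conformally covariant polynomial of degree proportional to $g-1$. For tori it is a constant, which gives invariance in all codimensions (Theorem~\ref{law}).
\item For $g\ge3$, and for analytic potentials if $g=2$, the variety $\Gamma$ determines the potential up to sign and the hyperelliptic involution (Theorem~\ref{torelli}).
\item There is no immersion of genus $g\ge2$ into $\R^3$ for which $\Gamma$ is conformally invariant. In the cases listed in item 2, we find all conformal transformations which preserve $\Gamma$ (Theorem~\ref{sharp}), and show that the Bloch varieties of the conformal images determine the surface up to a conformal transformation (Theorem~\ref{complete}).
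\end{enumerate}

The proofs rest on two observations. To carry a Bloch function through an inversion one needs a primitive, with the same multipliers, of a certain closed form. The obstruction lies in a twisted cohomology group. It vanishes generically for tori and never for $g\ge2$, and our polynomial is the determinant of this obstruction. Next, the sizes of the handles of $\Gamma$ near infinity are oscillatory integrals of the potential. Their stationary points are the zeros of a holomorphic differential, so for $g\ge2$ they record individual values of the potential.

\begin{remark}
The form $dX\wedge d\varphi=0$ of the Dirac equation comes from G.~Kamberov, F.~Pedit and U.~Pinkall \cite{KPP}. For $n\le4$ the isomorphism (\ref{iso}) below belongs to quaternionic surface theory \cite{BFLPP}; compare U.~Pinkall's proof mentioned in \cite{GS}. A Clifford algebra version of that theory is developed by K.~Moriya \cite{Mo}. Our asymptotic analysis follows the perturbation theory of I.~M.~Krichever \cite{Kr}. Holomorphic phases with stationary points were introduced in inverse boundary problems by A.~L.~Bukhgeim \cite{Bu}, and our estimates are modelled on those of C.~Guillarmou and L.~Tzou \cite{GuT}.
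\end{remark}

\begin{remark}
For arbitrary smooth surfaces of genus 2 our result is less complete. We prove that at most 16 centres of inversion give the same Bloch variety, but we describe these centres only under a non-flatness condition. We do not know whether this condition can be dropped.
\end{remark}

\section{The Weierstrass construction in Clifford form}

Let $M$ be a closed connected Riemann surface of genus $g\ge1$, with canonical bundle $K$ and local coordinate $z=x+iy$. Sections of $K\bar K$ are integrated against $dx\,dy$. All immersions $X:M\to\R^n$, $n\ge3$, are smooth and conformal, with metric $e^{2u}|dz|^2$.

Fix a Hermitian space $S$ of dimension $N>0$ and a linear map $a\mapsto\hat a$ from $\R^n$ to the Hermitian operators on $S$ such that $\hat a^2=|a|^2$. For $n=3$ we take $S=\C^2$ and $\hat a=\sigma^2a_1+\sigma^1a_2-\sigma^3a_3$, where $\sigma^j$ are the Pauli matrices. On $S$-valued functions put
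\begin{equation}
D_X\varphi=d\hat X\wedge d\varphi=(\hat X_x\varphi_y-\hat X_y\varphi_x)\,dx\wedge dy .
\end{equation}
The symbol $\hat X_x\xi_2-\hat X_y\xi_1$ is Hermitian, with square $e^{2u}|\xi|^2$. Hence $D_X$, twisted by any flat bundle, is elliptic of index zero.

For $n=3$ this is the usual Dirac operator. Indeed, by the global Weierstrass representation \cite[\S\S2.1--2.2]{T06}, written in the notation of \cite{GS}, there are a holomorphic line bundle $\Sigma$ with $\Sigma^2=K$ and a nowhere vanishing section $(\Psi_1,\Psi_2)$ of $\bar\Sigma\oplus\Sigma$ in the kernel of
\begin{equation}
L=\begin{bmatrix}\partial&-U\\ U&\db\end{bmatrix},\qquad U=\tfrac12He^u,
\label{L}
\end{equation}
such that
\[
d\hat X=\mathbf\Psi^*\begin{bmatrix}0&dz\\ d\bar z&0\end{bmatrix}\mathbf\Psi,
\qquad
\mathbf\Psi=\begin{bmatrix}\Psi_1&-\bar\Psi_2\\ \Psi_2&\bar\Psi_1\end{bmatrix}.
\]
The {\bf potential} $U$ is a real section of $|K|=\Sigma\bar\Sigma$. It changes sign with the unit normal $\nn$. For $\psi=\mathbf\Psi\varphi$ the Leibniz rule gives
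\begin{equation}
-D_X\varphi=d(d\hat X\,\varphi)=\mathbf\Psi^*\begin{pmatrix}-(L\psi)_2\\ (L\psi)_1\end{pmatrix}dz\wedge d\bar z .
\label{equiv}
\end{equation}
Thus $D_X\varphi=0$ if and only if $L\psi=0$.

\section{Bloch functions and Bloch varieties in arbitrary genus}
\label{sec:bloch}

Let $\rho:\pi_1(M)\to GL(r,\C)$ be a representation and $E$ the associated flat bundle. A {\bf Bloch function} with multiplier $\rho$ is a section of $S\otimes E$ annihilated by $D_X$. The {\bf Bloch variety} $\Gamma_r[X]$ is the set of all $\rho$ admitting a non-zero Bloch function. We write $\Gamma[X]=\Gamma_1[X]$.

In the same way, for any spin bundle $\Sigma$ and any smooth real potential $U$, the operator $L$ defines a set of characters $\Gamma[\Sigma,U]$. By (\ref{equiv}), $\Gamma[X]=\Gamma[\Sigma,U]$ for surfaces in $\R^3$. This is the variety of \cite{T24}. For tori it is the variety of \cite{GS}, translated by the $\pm1$-valued character which describes $\Sigma$.

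The substitution $\psi_1\to-\psi_1$ changes the sign of $U$. Also, $L$ has index zero and is skew-symmetric for the pairing $\int(\psi_1\psi_1'+\psi_2\psi'_2)$ of sections with mutually inverse multipliers. Therefore
\begin{equation}
\Gamma[\Sigma,U]=\Gamma[\Sigma,-U]=\Gamma[\Sigma,U]^{-1}.
\label{sym}
\end{equation}

For $g\ge2$ let $\iota$ be the {\bf hyperelliptic involution} of $M$ if there is one, and the identity otherwise. In the hyperelliptic case all divisors $p+\iota p$ are equivalent, and $g-1$ of them add up to $K$. Hence $\Sigma\otimes\iota^*\Sigma\cong K$, that is, $\iota^*\Sigma\cong\Sigma$. We lift $\iota$ to $\Sigma$ compatibly with its action on $K$; the square of the lift is $\pm1$. Since $\iota$ acts on $H_1(M,\Z)$ as $-1$, formula (\ref{sym}) gives
\begin{equation}
\Gamma[\Sigma,\iota^*U]=\Gamma[\Sigma,U],\qquad \Gamma[X\circ\iota]=\Gamma[X]\quad(n=3).
\label{symiota}
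\end{equation}

\section{Conformal transformations of $\R^n$ and the period polynomial}

Identify $S^n=\R^n\cup\infty$ with the set of lines in the cone
\[
\mathcal C=\{v=(v_0,\vec v,v_\infty)\in\R^{n+2}:\ \langle\vec v,\vec v\rangle=v_0v_\infty\}
\]
by $v(a)=(1,a,|a|^2)$ and $v(\infty)=(0,0,1)$. Every conformal transformation $\Phi$ of $S^n$ is induced by a linear map $\tilde\Phi$ preserving $\mathcal C$. We call $\Phi$ {\bf admissible} if the point $a=\Phi^{-1}(\infty)$ is not on $X(M)$. Then $\Phi\circ X$ differs by a similarity from
\[
X^a=\frac{X-a}{|X-a|^2}\qquad(X^\infty=X).
\]

\begin{theorem}
\label{law}
To each immersion $X:M\to\R^n$ and each representation $\rho$ of rank $r$ one can assign a complex homogeneous polynomial $P_{X,\rho}$ on $\mathcal C$ of degree
\[
d=Nr(g-1),
\]
possibly zero, and defined up to a non-zero factor, with the following properties.
\begin{enumerate}
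\item For $a\in S^n\setminus X(M)$ we have $\rho\in\Gamma_r[X^a]$ if and only if $P_{X,\rho}(v(a))=0$.
\item For every admissible $\Phi$ the polynomials $P_{\Phi\circ X,\rho}\circ\tilde\Phi$ and $P_{X,\rho}$ agree on $\mathcal C$ up to a non-zero factor.
\end{enumerate}
In particular, for tori $\Gamma_r[\Phi\circ X]=\Gamma_r[X]$ for all $n$, all $r$ and all admissible $\Phi$.
\end{theorem}

Proof of Theorem \ref{law}.

{\bf Step 1}: Let $Z(X)$ be the space of smooth 1-forms $\eta$ with values in $S\otimes E$ such that
\[
d\eta=0,\qquad d\hat X\wedge\eta=0 .
\]
For such $\eta$ the form $\hat X\eta$ is closed too. We obtain two period maps
\[
A,B:Z(X)\to S\otimes H^1(M,E),\qquad A\eta=[\eta],\quad B\eta=[\hat X\eta].
\]
Let $a\in\R^n\setminus X(M)$. Then $\hat X^a=(\hat X-\hat a)^{-1}$, so $d\hat X^a=-\hat X^a\,d\hat X\,\hat X^a$ and
\[
d\hat X^a\wedge(\hat X-\hat a)\eta=-\hat X^a\,d\hat X\wedge\eta=0 .
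\]
Since inversion is an involution, the map
\begin{equation}
Z(X)\to Z(X^a),\qquad\eta\mapsto(\hat X-\hat a)\eta
\label{iso}
\end{equation}
is an isomorphism. For $a=0$ it interchanges $A$ and $B$.

Translations and dilations preserve $Z(X)$ and $A$. The translation by $c$ replaces $B$ by $B+\hat cA$, and a dilation multiplies $B$ by a constant. The reflection along a unit vector $c$ replaces $\hat X$ by $-\hat c\hat X\hat c$. Under $\eta\mapsto\hat c\eta$ it replaces $(A,B)$ by $(\hat cA,-\hat cB)$. In particular $\dim Z(X)$ is a conformal invariant.

{\bf Step 2}: If $H^0(M,E)\ne0$, the parallel sections are Bloch functions. If $H^2(M,E)\ne0$, then $D_X\varphi=d(\hat X\,d\varphi)$ shows that $D_X$ is not onto, so it has a kernel. In both cases $\rho\in\Gamma_r$ for every immersion, and we put $P=0$.

Now let $H^0(M,E)=H^2(M,E)=0$. By the Euler characteristic formula,
\[
\dim H^1(M,E)=r(2g-2),\qquad \dim S\otimes H^1(M,E)=2d .
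\]
The map $\varphi\mapsto d\varphi$ identifies the Bloch functions with the exact forms in $Z$. By (\ref{iso}),
\begin{equation}
\ker D_X\cong\ker A,\qquad \ker D_{X^a}\cong\ker(B-\hat aA).
\label{kernels}
\end{equation}
Consider the map $\eta\mapsto d\hat X\wedge\eta$ from closed 1-forms to 2-forms. The exact forms have codimension $2d$, and on them this map is $D_X$, of index zero. So its index is $2d$, and its kernel $Z(X)$ has finite dimension at least $2d$. If $\dim Z(X)>2d$, all the kernels (\ref{kernels}) are non-zero, and again we put $P=0$.

{\bf Step 3}: Let $\dim Z(X)=2d$. Choose bases and put
\[
f(a)=\det(B-\hat aA),\qquad f^*(a)=\det(A-\hat aB).
\]
If $d=0$, these determinants equal 1, the kernels (\ref{kernels}) vanish, and $P=1$. In general the determinant of $-\hat a$ on $S\otimes H^1(M,E)$ is $|a|^{2d}$, because $\dim H^1(M,E)$ is even. Hence
\begin{equation}
f(a)=|a|^{2d}f^*(a/|a|^2).
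\label{ff}
\end{equation}
For the homogeneous components this means $f_{2d-j}(a)=|a|^{2d-2j}f_j^*(a)$. Define
\[
P_{X,\rho}(v)=\sum_{j=0}^{d}v_0^{d-j}f_j(\vec v)+\sum_{j=0}^{d-1}v_\infty^{d-j}f^*_j(\vec v).
\]
Then $P(v(a))=f(a)$ and $P(v(\infty))=\det A$, so (\ref{kernels}) gives property 1.

A homogeneous polynomial on $\mathcal C$ is determined by its values at the points $v(a)$. Thus property 2 follows for similarities from Step 1, and for the inversion with centre $0$ from Step 1 and (\ref{ff}). Any other admissible $\Phi$ is composed of a translation, this inversion and a similarity. The theorem is proved.

\medskip
By the two properties, similarities preserve $\Gamma_r[X]$ in every genus.

\begin{example}
{\bf Surfaces of genus two.} Let $n=3$, $g=2$, $r=1$, so that $d=2$. Then $P_{X,\rho}$ is represented by a unique traceless $5\times5$ matrix $\mathbf P$, symmetric for the Lorentz form of $\mathcal C$. Conformal transformations conjugate and rescale $\mathbf P$. For each character $\rho$ the ratios $(\mathrm{tr}\,\mathbf P^j)^2/(\mathrm{tr}\,\mathbf P^2)^j$, $j=3,4,5$, are therefore conformally invariant functionals of $X$ wherever they are defined.
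\end{example}

\section{Recovery of the potential from the Bloch variety}
\label{sec:torelli}

From now on $g\ge2$. Put $U_\pm=U\pm\iota^*U$. We call $U$ {\bf tame} if each of $U_+$, $U_-$ either vanishes identically or has no zero of infinite order. Real-analytic potentials are tame.

\begin{theorem}
\label{torelli}
Let $U$, $\tilde U$ be smooth real potentials on $M$, and let $\Gamma[\Sigma,U]=\Gamma[\tilde\Sigma,\tilde U]$. Then $\tilde\Sigma\cong\Sigma$ and
\begin{equation}
\tilde U_+^2=U_+^2,\qquad \tilde U_-^2=U_-^2 .
\label{squares}
\end{equation}
If $g\ge3$, or if $g=2$ and $U$ is tame, then $\tilde U$ is one of $U$, $-U$, $\iota^*U$, $-\iota^*U$.
\end{theorem}

By (\ref{sym}) and (\ref{symiota}), all four possibilities occur.

We first describe $\Gamma$ near infinity. Let $\Omega$ be the space of holomorphic differentials, and let $\Lambda\subset\Omega$ be the lattice of those whose periods have imaginary parts in $\pi\Z$. It has rank $2g$. For $\lambda\in\Lambda$ the function
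\[
e_\lambda(p)=\exp\int_{p_0}^p(\lambda-\bar\lambda)
\]
is single-valued, $|e_\lambda|=1$, and $\partial e_\lambda=\lambda e_\lambda$. In the hyperelliptic case we take for $p_0$ a fixed point of $\iota$, so that $e_\lambda\circ\iota=\bar e_\lambda$.

For $\beta\in\Omega$ let $\Sigma_\beta$ be the bundle $\Sigma$ with the holomorphic structure $\db+\bar\beta$. Every line bundle of degree $g-1$ arises in this way, and $h^0(\Sigma_\beta)=h^0(\Sigma_{-\beta})$ by the Riemann--Roch theorem. When this number is 1, let $b$ and $b'$ be non-zero holomorphic sections of $\Sigma_\beta$ and $\Sigma_{-\beta}$, and put
\[
\omega=bb'\in\Omega,\qquad m=b\,\overline{b'}.
\]

Let $\nu=\nu(z)dz\in\Omega$ have only simple zeros; such $\nu$ are dense in $\Omega$. Choose $\lambda_k\in\Lambda$ with $\lambda_k/k\to\nu$ as $k\to\infty$. For large $k$, each zero $p$ of $\nu$ has exactly one zero $p^{(k)}$ of $\lambda_k$ near it. The stationary phase formula with parameters \cite[Theorem 7.7.6]{Ho} gives, for any smooth section $f$ of $K\bar K$,
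\begin{equation}
k\int_Mf\,e_{\lambda_k}=\pi\sum_{\nu(p)=0}e_{\lambda_k}(p^{(k)})\frac{f(p)}{|\nu'(p)|}+o(1).
\label{phase}
\end{equation}
Indeed, at $p$ the Hessian of $2\,\mathrm{Im}\int\nu$ has signature zero and determinant $-4|\nu'(p)|^2$. Finally, for $\xi\in\Omega$ and $(s,t)\in\C^2$ consider the character
\[
\chi_k(s,t):\ \gamma\mapsto\exp\oint_\gamma\Big(\lambda_k+\beta+\bar\beta+\frac{s\xi+t\bar\xi}{k}\Big).
\]

\begin{lemma}
\label{handle}
Let $(s,t)$ range over a fixed ball in $\C^2$, and let $k$ be large.
\begin{enumerate}
\item If $h^0(\Sigma_\beta)=0$, then $\chi_k(s,t)\notin\Gamma[\Sigma,U]$.
\item If $h^0(\Sigma_\beta)=1$ and $\int\xi\bar\omega=1$, then $\chi_k(s,t)\in\Gamma[\Sigma,U]$ if and only if
\begin{equation}
(s+\bar I)(t+I)+|F_k|^2+\varepsilon_k(s,t)=0,
\label{hyperbola}
\end{equation}
where the $\varepsilon_k$ are holomorphic, tend to zero uniformly, and
\[
I=\int_MU^2\,\frac\omega\nu,\qquad F_k=k\int_MU\,m\,e_{\lambda_k}.
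\]
\end{enumerate}
\end{lemma}

The lemma is proved in the Appendix. We use it as follows. Pass to a subsequence along which all the numbers $e_{\lambda_k}(p^{(k)})$ have limits $\zeta(p)$; it does not depend on $U$. By (\ref{phase}), $F_k$ tends to a limit $F$. By Hurwitz's theorem, the set of limit points of the sets $\{(s,t):\chi_k(s,t)\in\Gamma\}$ is exactly the conic
\begin{equation}
(s+\bar I)(t+I)+|F|^2=0 .
\label{conic}
\end{equation}
This polynomial is square-free and contains $st$ with coefficient 1. Hence $\Gamma$ determines both $I$ and $|F|$.

\medskip
Proof of Theorem \ref{torelli}. We use standard facts on the varieties $W_j$ of effective divisor classes of degree $j$; see \cite{ACGH}.

{\bf Step 1}: The theta divisor $W_{g-1}$ is irreducible, its generic point has $h^0=1$, and it is preserved by no non-zero translation. If $\tilde\Sigma\not\cong\Sigma$, we can therefore choose $\beta$ with $h^0(\Sigma_\beta)=1$ and $h^0(\tilde\Sigma_\beta)=0$. The above set of limit points is then a conic for $\Gamma[\Sigma,U]$ and is empty for $\Gamma[\tilde\Sigma,\tilde U]$. This is a contradiction, so we may take $\tilde\Sigma=\Sigma$.

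{\bf Step 2}: Fix $\nu$ with simple zeros. For each zero $p$ the subsets $p+W_{g-2}$ and $K-p-W_{g-2}$ of $W_{g-1}$ have dimension $g-2$. Choose $\Sigma_\beta\in W_{g-1}$ outside all of them. Then $h^0(\Sigma_\beta)=1$, and neither $b$ nor $b'$ vanishes at a zero of $\nu$. So the numbers
\[
c(p)=\zeta(p)\,m(p)/|\nu'(p)|
\]
are non-zero.

Let $\mu\in\Lambda$, and apply Lemma~\ref{handle} to the sequence $\lambda_k+\mu$. By (\ref{phase}) with $f=Ume_\mu$, the corresponding limit is $F=\pi\sum_pU(p)c(p)e_\mu(p)$. Its modulus is the same for $U$ and $\tilde U$. Thus, for all $\mu\in\Lambda$,
\begin{equation}
\sum_{p,q}\big(U(p)U(q)-\tilde U(p)\tilde U(q)\big)\,c(p)\overline{c(q)}\;e_\mu(p)\overline{e_\mu(q)}=0,
\label{chars}
\end{equation}
where $p$ and $q$ run over the zeros of $\nu$.

{\bf Step 3}: Each pair $(p,q)$ gives a character
\[
\mu\mapsto e_\mu(p)\overline{e_\mu(q)}=\exp\Big(2i\,\mathrm{Im}\int_q^p\mu\Big)
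\]
of $\Lambda$. The lattice $\Lambda$ is dual to the period lattice in $\Omega^*$ under the pairing $\frac1\pi\mathrm{Im}$. By Abel's theorem, $(p,q)$ and $(p',q')$ give the same character if and only if the divisors $p+q'$ and $p'+q$ are linearly equivalent. Two distinct effective divisors of degree two are equivalent only when both are fibres of a hyperelliptic projection. Hence the trivial character comes exactly from the pairs $(p,p)$. A pair $(p,q)$ with $p\neq q$ shares its character with no other pair, except $(\iota q,\iota p)$ in the hyperelliptic case.

In that case $\iota$ acts freely on the zeros of $\nu$, and we use coordinates $z$ and $z\circ\iota$ at $p$ and $\iota p$. Since $\iota^*\beta=-\beta$, we can take $b'=\iota^*b$. Then $\iota^*m=\pm\bar m$, and so $c(\iota p)=\pm\overline{c(p)}$ with one sign for all $p$. Consequently
\[
c(\iota q)\overline{c(\iota p)}=c(p)\overline{c(q)}.
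\]

Distinct characters are linearly independent. In both cases (\ref{chars}) therefore gives
\begin{equation}
U(p)U(q)+U(\iota p)U(\iota q)=\tilde U(p)\tilde U(q)+\tilde U(\iota p)\tilde U(\iota q)
\label{two}
\end{equation}
for any two distinct zeros $p$, $q$ of $\nu$.

{\bf Step 4}: Let $g\ge3$. Any two distinct points of $M$ are zeros of a non-zero holomorphic differential, which is a limit of differentials with simple zeros. By continuity (\ref{two}) holds on $M\times M$. Adding and subtracting the identities for $(p,q)$ and $(\iota p,q)$, we get
\[
U_\pm(p)U_\pm(q)=\tilde U_\pm(p)\tilde U_\pm(q).
\]
So $\tilde U_+=\epsilon_+U_+$ and $\tilde U_-=\epsilon_-U_-$ with constant signs $\epsilon_\pm$. This is the assertion.

Let $g=2$. Every pair $p\ne\iota p$ is the zero set of some $\nu$. Formula (\ref{two}) with $q=\iota p$ shows that $U(p)U(\iota p)$ is the same for both potentials. The coefficient of the trivial character in (\ref{chars}) shows the same for $U(p)^2+U(\iota p)^2$, because $|c(\iota p)|=|c(p)|$. This proves (\ref{squares}).

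Finally, suppose that $\tilde f^2=f^2$ for smooth real sections, and that $f$ has no zero of infinite order. At every point their Taylor series are non-zero and agree up to a sign. This sign is locally constant, hence constant. Applying this to $U_+$ and $U_-$ finishes the proof.

\begin{corollary}
Let $g\ge2$.
\begin{enumerate}
\item A continuous family of potentials on $M$ with a fixed Bloch variety is constant. Thus no non-trivial flow on these potentials preserves $\Gamma$, in contrast with the Modified Novikov--Veselov flows on a torus.
\item The centres $(-\bar I,-I)$ of the conics (\ref{conic}) determine the linear functional $I_\nu(\omega)=\int U^2\omega/\nu$ on $\Omega$, and the Willmore functional is $T=4I_\nu(\nu)$.
\end{enumerate}
\end{corollary}

The first claim follows from (\ref{squares}). For the second, take $g$ generic points of $M$. Each divisor formed by $g-1$ of them has $h^0=1$, and the corresponding $g$ differentials $bb'$ form a basis of $\Omega$.

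\section{Conformal transformations of $\R^3$ and surfaces of higher genus}

Let $X:M\to\R^3$ have unit normal $\nn$ and potential $U=U[X]$, the sign of $H$ being fixed by $\Delta X=2He^{2u}\nn$, where $\Delta=\partial_x^2+\partial_y^2$. We give each conformal image of $X$ the normal induced by $\nn$. Then similarities do not change the potential.

Suppose that $0\notin X(M)$, and put
\[
\ell=\log|X|,\qquad\theta=e^u\langle X,\nn\rangle/|X|^2 .
\]
The immersion $X^0$ has metric $e^{2u}|X|^{-4}|dz|^2$ and mean curvature $H|X|^2+2\langle X,\nn\rangle$. Together with the decomposition of $X$ into tangential and normal parts, this gives
\begin{equation}
U[X^0]=U+\theta,\qquad \ell_x^2+\ell_y^2+\theta^2=e^{2u}/|X|^2 .
\label{inv1}
\end{equation}
In terms of the two fundamental forms we have
\begin{equation}
\mathrm{Hess}\,\tfrac12|X|^2=\mathrm I+\langle X,\nn\rangle\,\mathrm{II}.
\label{hess}
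\end{equation}
The trace of (\ref{hess}) and formulas (\ref{inv1}) yield
\begin{equation}
\Delta\ell=4U\theta+2\theta^2=2\big(U[X^0]^2-U[X]^2\big).
\label{inv2}
\end{equation}

\begin{lemma}
\label{bonnet}
Let $X,Y:M\to\R^3\setminus0$ be immersions with chosen normals. If $U[X]=U[Y]$ and $U[X^0]=U[Y^0]$, then $X$ and $Y$ differ by a similarity.
\end{lemma}

Proof of Lemma \ref{bonnet}. By (\ref{inv2}) the function $\log(|X|/|Y|)$ is harmonic, so after a dilation $|X|=|Y|$. By (\ref{inv1}) the two immersions have the same $\theta$ and the same metric. Hence they have the same $H$ and the same function $\langle X,\nn\rangle$. This function is non-zero near a maximum of $|X|$, and there the second fundamental forms coincide by (\ref{hess}). By the Codazzi equation the difference of the Hopf differentials is holomorphic, so it vanishes everywhere. Bonnet's uniqueness theorem now proves the lemma.

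\begin{theorem}
\label{sharp}
Let $X:M\to\R^3$ be any immersion of a surface of genus $g\ge2$.
\begin{enumerate}
\item The map $a\mapsto\Gamma[X^a]$ on $S^3\setminus X(M)$ takes each value at most 16 times. In particular, none of the varieties $\Gamma_r[X]$ is conformally invariant.
\item Let $g\ge3$, or let $g=2$ and $U[X]$ be tame. An admissible $\Phi$ satisfies $\Gamma[\Phi\circ X]=\Gamma[X]$ if and only if either $\Phi$ is a similarity, or $M$ is hyperelliptic and $\Phi\circ X$ differs from $X\circ\iota$ by a similarity.
\end{enumerate}
\end{theorem}

Proof of Theorem \ref{sharp}.

{\bf Step 1}: For $p\in M$ define linear and quadratic forms on $\C^5$ by
\[
l_p(v)=v_\infty-2\langle X(p),\vec v\rangle+v_0|X(p)|^2,\qquad Q_p=l_p\,l_{\iota p}.
\]
Then $l_p(v(a))=|X(p)-a|^2$ and $l_p(v(\infty))=1$. By (\ref{inv2}), applied to $X-a$,
\[
\Delta\log l_p(v(a))=4\big(U[X^a]^2-U[X]^2\big).
\]
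Suppose that $\Gamma[X^a]=\Gamma[X^{a'}]$. By (\ref{squares}) the density $U^2+\iota^*U^2$ is the same for $X^a$ and $X^{a'}$. So the logarithm of $Q_p(v(a'))/Q_p(v(a))$ is harmonic in $p$, hence constant. Thus $v(a')$ lies in the set $\mathcal F\subset\C P^4$ defined by
\[
\langle\vec v,\vec v\rangle=v_0v_\infty,\qquad
Q_p(v)\,Q_{p_0}(v(a))=Q_{p_0}(v)\,Q_p(v(a))\quad(p\in M),
\]
where the scalar product is extended bilinearly.

{\bf Step 2}: We claim that $Q_{p_0}$ has no zero on $\mathcal F$. At such a zero $v$ all the $Q_p$ would vanish. The closed set $\{p:l_p(v)=0\}$ and its image under $\iota$ would cover $M$, so this set would have interior points. But $X$ maps it into the set of $w\in\R^3$ with
\[
v_\infty-2\langle w,\vec v\rangle+v_0|w|^2=0 .
\]
If $v_0\ne0$, normalize $v_0=1$. The equation becomes $\langle w-\vec v,w-\vec v\rangle=0$ and defines a circle or a point. If $v_0=0$, then $\vec v$ is isotropic, and we get a line or the empty set. None of these contains an open piece of an immersed surface, and the claim follows.

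A projective algebraic set which misses a hypersurface is finite. Since $\mathcal F$ is cut out by quadrics in $\C P^4$, B\'ezout's inequality bounds the number of its points by $2^4$. Finally, a character $\chi$ lies in $\Gamma$ if and only if $\chi\cdot\mathrm{Id}$ lies in $\Gamma_r$. Part 1 is proved.

{\bf Step 3}: The conditions of part 2 are sufficient by (\ref{symiota}). Conversely, let $\Phi$ preserve $\Gamma[X]$ and not be a similarity. We may assume that $\Phi\circ X=X^0$, and we apply Theorem~\ref{torelli}.

If $U[X^0]=\pm U[X]$, then $|X|$ is constant by (\ref{inv2}). Then $X$ is a covering of a sphere, which is impossible. So $M$ is hyperelliptic and $U[X^0]=\epsilon\,\iota^*U[X]$ with $\epsilon=\pm1$. Let $Y=X^0\circ\iota$, with the induced normal multiplied by $\epsilon$. Then
\[
U[Y]=\epsilon\,\iota^*U[X^0]=U[X],\qquad U[Y^0]=\epsilon\,\iota^*U[X]=U[X^0].
\]
By Lemma~\ref{bonnet}, $X^0\circ\iota$ and $X$ differ by a similarity. The theorem is proved.

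\medskip
Consider now the set of varieties
\[
\mathcal G[X]=\{\Gamma[X^a]:\ a\in S^3\setminus X(M)\}.
\]
It is a conformal invariant of $X$, described by the polynomials of Theorem~\ref{law}. For a torus it has one element. In higher genus it determines the surface.

\begin{theorem}
\label{complete}
Let $X,Y:M\to\R^3$ be immersions. Suppose that $g\ge3$, or that $g=2$ and $X$ is real-analytic. The following are equivalent:
\begin{enumerate}
\item $\mathcal G[X]=\mathcal G[Y]$;
\item $\mathcal G[X]$ and $\mathcal G[Y]$ have at least five common elements;
\item $Y=\Phi\circ X$ or $Y=\Phi\circ X\circ\iota$ for a conformal transformation $\Phi$.
\end{enumerate}
\end{theorem}

Proof of Theorem \ref{complete}. Condition 3 implies 1 by (\ref{symiota}). Condition 1 implies 2, because $\mathcal G[X]$ is infinite by Theorem~\ref{sharp}.

Let $\Gamma[X^{a_j}]=\Gamma[Y^{a'_j}]$, $j=1,\dots,5$, be five distinct varieties. The points $a_j$ are then distinct, and so are the points $a_j'$. By Theorem~\ref{torelli}, $U[Y^{a'_j}]$ is obtained from $U[X^{a_j}]$ by one of the four operations $\pm1$, $\pm\iota^*$. Two indices, say 1 and 2, give the same operation. Replacing $Y$ by $Y\circ\iota$ and reversing its normal if necessary, we make this operation the identity. Apply conformal transformations to $X$ and $Y$ which send $(a_1,a_2)$ and $(a_1',a_2')$ to $(\infty,0)$. Now Lemma~\ref{bonnet} gives condition 3.

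\section{Appendix. The Bloch variety near infinity}

Here we prove Lemma~\ref{handle}. Write $e=e_{\lambda_k}$. Fix metrics on $M$ and $\Sigma$, and let $\mathcal H^\alpha$ denote the $L^2$ Sobolev spaces. All estimates are uniform for bounded $(s,t)$.

A section with multiplier $\chi_k(s,t)$ can be written as
\[
(\psi_1,\psi_2)=(\bar e\,\phi_1,\phi_2)\,\exp\int\Big(\lambda_k+\beta+\bar\beta+\frac{s\xi+t\bar\xi}{k}\Big),
\]
where $\phi$ is a single-valued section of $\bar\Sigma\oplus\Sigma$. The equation $L\psi=0$ becomes $(D+W)\phi=0$, with
\[
D=\begin{bmatrix}\partial+\beta&0\\0&\db+\bar\beta\end{bmatrix},\quad
W=V+\frac1k\begin{bmatrix}s\xi&0\\0&t\bar\xi\end{bmatrix},\quad
V=\begin{bmatrix}0&-Ue\\U\bar e&0\end{bmatrix}.
\]

{\bf Step 1}: We show that
\begin{equation}
\|W\|_{\mathcal H^{1/2}\to\mathcal H^{-1/2}}=O(k^{-5/12}).
\label{small}
\end{equation}
Let $\delta$ be the distance to the zeros of $\lambda_k$. Since the zeros of $\nu$ are simple, $|\lambda_k|\ge C^{-1}k\delta$ and $|\nabla\lambda_k|\le Ck$. Choose a smooth function $0\le\kappa\le1$, equal to 1 for $\delta\le k^{-1/2}$ and to 0 for $\delta\ge2k^{-1/2}$, with $|\nabla\kappa|\le Ck^{1/2}$. The vector field $w=(1-\kappa)/\lambda_k$ is supported in $\{\delta\ge k^{-1/2}\}$ and satisfies
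\[
|w|\le\frac C{k\delta},\qquad|\nabla w|\le\frac C{k\delta^2}.
\]
Integration in polar coordinates gives
\begin{equation}
\begin{gathered}
\|\kappa\|_{L^{6/5}}+\|\nabla w\|_{L^{6/5}}+\|w\|_{L^3}=O(k^{-5/6}),\\
\|\kappa\|_{L^2}+\|\nabla w\|_{L^2}=O(k^{-1/2}).
\end{gathered}
\label{norms}
\end{equation}
We have $w\,\partial e=(1-\kappa)e$. So for a section $f$ of $K\bar K$, integration by parts gives
\[
\int ef=\int e\,\big(\kappa f-\partial(wf)\big).
\]
By H\"older's inequality this is at most $Ck^{-5/6}(\|f\|_{L^6}+\|\nabla f\|_{L^{3/2}})$ in modulus. In dimension two $\mathcal H^1$ embeds into every $L^q$ with $q<\infty$. For a product $f=f_1f_2$ we therefore obtain
\begin{equation}
\Big|\int ef_1f_2\Big|\le Ck^{-5/6}\|f_1\|_{\mathcal H^1}\|f_2\|_{\mathcal H^1},
\label{bilinear}
\end{equation}
and the same holds for $\bar e$. Thus $V$ has norm $O(k^{-5/6})$ from $\mathcal H^1$ to $\mathcal H^{-1}$. It has norm $O(1)$ on $L^2$, and interpolation gives (\ref{small}).

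If $h^0(\Sigma_\beta)=0$, then $D:\mathcal H^{1/2}\to\mathcal H^{-1/2}$ is invertible, and so is $D+W$ for large $k$. This proves part 1 of the lemma.

{\bf Step 2}: Let $h^0(\Sigma_\beta)=1$, and put
\[
J(c_1,c_2)=(c_1\bar b,\,c_2b),\qquad R(f_1,f_2)=\Big(\int\overline{b'}f_1,\int b'f_2\Big).
\]
The kernel of $D$ is the image of $J$, and the image of $D$ is the kernel of $R$. Let $G=\mathrm{diag}(G_1,G_2)$ be the Green operator of $D$. It maps $\mathcal H^\alpha$ to $\mathcal H^{\alpha+1}$ for all $\alpha$, and $G_2$ is the complex conjugate of $G_1$. We have $DG=1$ on $\ker R$ and $GD=1-\Pi$, where $\Pi=\mathrm{diag}(\Pi_1,\Pi_2)$ is the orthogonal projection onto $\ker D$.

Hence $(D+W)\phi=0$ is equivalent to the pair of conditions
\[
(1+GW)\phi\in\ker D,\qquad RW\phi=0 .
\]
By (\ref{small}), $1+GW$ is invertible on $\mathcal H^{1/2}$ for large $k$. Solutions are smooth by elliptic regularity. Therefore $\chi_k(s,t)\in\Gamma[\Sigma,U]$ if and only if the $2\times2$ matrix
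\[
\mathcal E=RW(1+GW)^{-1}J
\]
is singular. This matrix is holomorphic in $(s,t)$. The Neumann series and (\ref{small}) give
\[
\mathcal E=RWJ-RVGVJ+O(k^{-5/4}).
\]
Since $\int\xi\bar\omega=1$, this reads
\begin{equation}
k\mathcal E=\begin{bmatrix}s+\bar I_k&-F_k\\ \bar F_k&t+I_k\end{bmatrix}+O(k^{-1/4}),
\qquad I_k=k\int Ub'\,\bar e\;G_1(eUb).
\label{matrix}
\end{equation}

{\bf Step 3}: It remains to show that $I_k\to I$. We have
\[
eUb=(\partial+\beta)(ewUb)+e\,r_k,\qquad r_k=\kappa Ub-(\partial+\beta)(wUb),
\]
and $\|r_k\|_{L^2}=O(k^{-1/2})$ by (\ref{norms}). Hence
\[
G_1(eUb)=ewUb-\Pi_1(ewUb)+G_1(e\,r_k).
\]
Both $\Pi_1$ and $G_1$ are bounded from $L^2$ to $\mathcal H^1$, so the last two terms are $O(k^{-1/2})$ in $\mathcal H^1$. By (\ref{bilinear}) they contribute $O(k^{1-5/6-1/2})$ to $I_k$. Thus
\[
I_k=\int(1-\kappa)\,U^2\,\frac{\omega}{\lambda_k/k}+O(k^{-1/3}).
\]
The integrands converge almost everywhere to $U^2\omega/\nu$. They are $O(1/\delta)$, hence bounded in $L^{3/2}$ and uniformly integrable. So $I_k\to I$.

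The numbers $F_k$ are bounded by (\ref{phase}). Taking the determinant in (\ref{matrix}), we obtain (\ref{hyperbola}). Lemma~\ref{handle} is proved.

\end{document}
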